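\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hf}{{\mathfrak H}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\title[Kumjian's Cuntz-Pimsner algebras]{A short proof of Kumjian's theorem on Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kumjian proved that the Cuntz-Pimsner algebra of the bimodule
$\Hf \ot_\C A$ is simple and purely infinite whenever the separable
unital C*-algebra $A$ acts on $\Hf$ with no nonzero element acting
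compactly. We give a short proof that uses only the definition of the
Fock module, Bessel's inequality and the spectral theorem. It involves
neither the gauge action nor its fixed point algebra, and it does not
need separability.
\end{abstract}
\maketitle

Pimsner \cite{pm} attached two C*-algebras to a Hilbert bimodule $E$ over
a C*-algebra $A$: the algebra $\Tc_E$ generated by the creation operators
on the Fock module, and a quotient $\Oc_E$. Kumjian \cite{ku} studied the
case $E = \Hf \ot_\C A$, where $A$ is separable and unital and acts on a
separable Hilbert space $\Hf$ by a faithful representation whose image
contains no nonzero compact operator. He proved that $\Oc_E$ is then simple
and purely infinite \cite[Theorem 2.8]{ku}. For nuclear $A$ in the
bootstrap class he deduced that $\Oc_E$ is the unital Kirchberg algebra in
that class with the same $K$-theory and unit class as $A$
\cite[Theorem 3.1]{ku}. This has become a standard way of replacing an
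algebra by a $KK$-equivalent purely infinite simple one (see, for example,
\cite{me,kt}).

Our aim is to give an elementary proof of Kumjian's theorem. The original
argument describes a chain of ideals in the fixed point algebra of the gauge
action and transfers it to $\Oc_E \rtimes \T$, in order to show that the
dual action has full Connes spectrum. It then follows R{\o}rdam \cite{rr},
using Takesaki-Takai duality and the Olesen-Pedersen form \cite{op} of
Kishimoto's lemma \cite{ks}. Simplicity also follows from the general
criteria of Schweizer \cite{sc} and Kitamura \cite[Corollary 2.14]{kt}.
Kitamura avoids the Connes spectrum, but still applies Kishimoto's argument
in $\Oc_E \rtimes \T$. Related simplicity results are obtained through the
fixed point algebra in \cite[Theorem 4.3]{su} and through actions of $\Z$
in \cite{ms}.

We replace these tools by one observation. If $S_n$ are the isometries
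given by an orthonormal sequence in $\Hf$, then for large $n$ the
compression $S_n^*xS_n$ sees only the vacuum expectation $\Phi(x) \in A$,
and so is close to a scalar. The expectation $\Phi$ is not faithful, unlike
the one given by the gauge action. But the vacuum vector is cyclic, and
this is enough.

Compression by well-chosen isometries goes back to Cuntz \cite{cu}, whose
algebra $\Oc_\infty$ is the case $A = \C$. The closest precedent we know is
due to Hasegawa \cite[Proposition 3.3, Theorem 3.5]{ha}, who uses a limit of
the same kind to prove pure infiniteness of a different algebra, the
boundary algebra of a reduced free product. He obtains from Glimm's lemma a
net of compressions converging to a fixed state, and shows separately that
the associated Hilbert space representation is faithful. Neither step is
needed here, because we keep the expectation $A$-valued and choose the
sequence after the element to be compressed. From Kumjian we retain the use
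of a spectral subspace to compress an element of $A$ to a positive scalar
(cf.\ \cite[Lemma 2.7]{ku}) and the final normalization. No result of
\cite{ku} or \cite{ha} is assumed.

In \S\ref{pre} we set up the Fock module and verify two standard facts about
it. The theorem is proved in \S\ref{result}. In \S\ref{app} we deduce the
classification statement; this step is the same as in \cite{ku} and rests
on the same general results.

Throughout, $A$ is a nonzero unital C*-algebra and representations are
unital (but see Remark \ref{degenerate}). Inner products are linear in the
second variable. A simple C*-algebra is called purely infinite if each of
its nonzero hereditary C*-subalgebras contains an infinite projection.

\section{Preliminaries}\label{pre}

Fix a representation $\pi$ of $A$ on a nonzero Hilbert space $\Hf$. Let
$E = \Hf \ot_\C A$ be the right Hilbert $A$-module with inner product and
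left action
$$
\lb \zeta \ot a, \zeta' \ot b \rb_A = \lb \zeta, \zeta' \rb\, a^*b,
\qquad
\varphi(a)(\zeta \ot b) = \pi(a)\zeta \ot b.
$$
The Fock module is $\Ec_+ = \bigoplus_{n \ge 0} E^{\ot n}$, where tensor
powers are taken over $A$ and $E^{\ot 0} = A$. The vacuum vector is
$\Omega = 1_A \in E^{\ot 0}$. The left action on $\Ec_+$ identifies $A$ with
a unital subalgebra of $\Lc(\Ec_+)$. The Toeplitz algebra
$\Tc_E \subset \Lc(\Ec_+)$ is the C*-algebra generated by the creation
operators $T_\xi : \mu \mapsto \xi \ot \mu$. For $\xi, \eta \in E$ and
$a, b \in A$ they satisfy
\begin{equation}\label{rel}
T_\xi^*T_\eta = \lb \xi, \eta \rb_A, \qquad
aT_\xi b = T_{\varphi(a)\xi b}, \qquad
T_\xi^*\Omega = 0.
\end{equation}
In particular $\|T_\xi\| = \|\xi\|$ and $A \subset \Tc_E$. If $e \in \Hf$ is
a unit vector, then $S = T_{e \ot 1}$ is an isometry and
\begin{equation}\label{scalar}
S^*aS = \lb e, \pi(a)e \rb\, 1 \qquad (a \in A).
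\end{equation}

The Cuntz-Pimsner algebra $\Oc_E$ is the quotient of $\Tc_E$ by its
intersection with the norm closure of
$\bigcup_N \Lc(\bigoplus_{n \le N} E^{\ot n})$ (see \cite[\S 1]{pm}). This
ideal does not contain $1$, since $S^n\Omega$ is a unit vector in
$E^{\ot n}$ for every $n$. All we shall use about $\Oc_E$ is that it is a
nonzero quotient of $\Tc_E$.

The vacuum expectation is the positive linear contraction
$$
\Phi : \Tc_E \to A, \qquad \Phi(x) = \lb \Omega, x\Omega \rb_A .
$$
It is the identity on $A$. By \eqref{rel} it vanishes on $T_\xi w$ and
$wT_\xi^*$ for all $\xi \in E$ and $w \in \Tc_E$.

\begin{lem}\label{fock}
With the notation above:
\begin{itemize}
\item[i.] The elements of $A$, together with the elements $T_\xi w$ and
$wT_\xi^*$ for $\xi \in E$ and $w \in \Tc_E$, span a dense subspace of
$\Tc_E$.
\item[ii.] If $d \in \Tc_E$ is positive and nonzero, then
$\Phi(y^*dy) \ne 0$ for some $y \in \Tc_E$.
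\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{rel}, a word in the creation operators and their adjoints
reduces either to an element of $A$ or to a word
$T_{\xi_1} \cdots T_{\xi_k}T_{\eta_1}^* \cdots T_{\eta_l}^*$ with $k \ge 1$
or $l \ge 1$.

(ii) The subspace $\Tc_E\Omega$ is dense in $\Ec_+$, as it contains
$a\Omega = a$ and
$T_{\xi_1} \cdots T_{\xi_k}\Omega = \xi_1 \ot \cdots \ot \xi_k$. So
$\mu = d^{1/2}y\Omega$ is nonzero for some $y \in \Tc_E$, and then
$\Phi(y^*dy) = \lb \mu, \mu \rb_A \ne 0$.
\end{proof}

\section{$\Tc_E$ is simple and purely infinite}\label{result}

\begin{lem}\label{compress}
Let $(e_n)_{n \ge 1}$ be an orthonormal sequence in $\Hf$ and put
$S_n = T_{e_n \ot 1}$. Then for every $x \in \Tc_E$,
$$
\lim_{n \to \infty} \| S_n^*(x - \Phi(x))S_n \| = 0.
$$
\end{lem}
\begin{proof}
For $\zeta \in \Hf$ and $b \in A$ we have
$S_n^*T_{\zeta \ot b} = \lb e_n, \zeta \rb\, b$, which tends to $0$ by
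Bessel's inequality. Elementary tensors span a dense subspace of $E$ and
$\|S_n^*T_\xi\| \le \|\xi\|$, so $\|S_n^*T_\xi\| \to 0$ for every
$\xi \in E$.

The linear maps $x \mapsto S_n^*(x - \Phi(x))S_n$ have norm at most $2$, so
it suffices to treat the elements listed in Lemma \ref{fock}(i). If
$x \in A$, then $x - \Phi(x) = 0$. If $x = T_\xi w$ or $x = wT_\xi^*$, then
$\Phi(x) = 0$ and $\|S_n^*xS_n\| \le \|S_n^*T_\xi\|\,\|w\| \to 0$.
\end{proof}

\begin{thm}\label{spi}
Suppose that $\pi$ is faithful and $\pi(A) \cap \Kc(\Hf) = \{0\}$. If
$d \in \Tc_E$ is positive and nonzero, then $z^*dz = 1$ for some
$z \in \Tc_E$. Consequently $\Oc_E = \Tc_E$, and this algebra is simple and
purely infinite.
\end{thm}
\begin{proof}
By Lemma \ref{fock}(ii) there is $y \in \Tc_E$ such that the positive
element $a = \Phi(y^*dy)$ is nonzero. Then $\pi(a)$ is not compact, so for
some $\delta > 0$ its spectral subspace for $[\delta, \infty)$ is infinite
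dimensional. Choose an orthonormal sequence $(e_n)$ in this subspace and put
$S_n = T_{e_n \ot 1}$. By \eqref{scalar} and Lemma \ref{compress},
$$
S_n^*aS_n \ge \delta 1
\qquad\text{and}\qquad
\| S_n^*y^*dyS_n - S_n^*aS_n \| \to 0.
$$
Hence for large $n$ the positive element $c = S_n^*y^*dyS_n$ is invertible,
and $z = yS_nc^{-1/2}$ satisfies $z^*dz = 1$.

It follows that every nonzero ideal of $\Tc_E$ contains $1$. So $\Tc_E$ is
simple and coincides with its nonzero quotient $\Oc_E$. Moreover
$v = d^{1/2}z$ is an isometry with $vv^* \le \|z\|^2d$, so every hereditary
C*-subalgebra containing $d$ contains a projection equivalent to $1$.
Finally, $1$ is infinite, because $S_1$ and $S_2$ are isometries with
$S_1^*S_2 = 0$.
\end{proof}

\section{Classification and concluding remarks}\label{app}

Recall that a Kirchberg algebra is a separable, nuclear, simple, purely
infinite C*-algebra. The bootstrap class is closed under $KK$-equivalence
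among separable nuclear C*-algebras, and its members satisfy the {\sc uct}
(see \cite{rs}, \cite[\S\S 22.3, 23.1]{bl}). We quote three general results,
none of which was used above.
\begin{itemize}
\item[(a)] The Toeplitz algebra of a Hilbert bimodule over a nuclear
C*-algebra is nuclear \cite[Theorem 4.6.25]{bo}.
\item[(b)] If $F$ is a full, countably generated Hilbert bimodule with
injective left action over a separable C*-algebra $B$, then the inclusion
$B \hookrightarrow \Tc_F$ is a $KK$-equivalence \cite[Theorem 4.4]{pm}.
\item[(c)] Two unital Kirchberg algebras satisfying the {\sc uct} are
isomorphic if there is a graded isomorphism of their $K$-groups preserving
the class of the unit (the Kirchberg-Phillips Theorem; see \cite{kr},
\cite[Theorem 4.2.4]{ph}).
\end{itemize}

\begin{thm}\label{main}
In the situation of Theorem \ref{spi}, suppose also that $A$ and $\Hf$ are
separable and that $A$ is nuclear and lies in the bootstrap class. Then
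$\Oc_E$ is a unital Kirchberg algebra in the bootstrap class, and the
inclusion of $A$ induces an isomorphism
$$
(K_*(A), [1_A]) \cong (K_*(\Oc_E), [1_{\Oc_E}]).
$$
The pair $(K_*(A), [1_A])$ determines $\Oc_E$ up to isomorphism; in
particular, the choice of $\pi$ is immaterial.
\end{thm}
\begin{proof}
By Theorem \ref{spi}, $\Oc_E = \Tc_E$ is unital, simple and purely infinite.
It is separable because $E$ is, and nuclear by (a). The module $E$ is full
and $\varphi$ is injective, so by (b) the unital inclusion
$A \hookrightarrow \Oc_E$ is a $KK$-equivalence. This gives the displayed
isomorphism and places $\Oc_E$ in the bootstrap class. Now apply (c).
\end{proof}

\begin{rem}\label{degenerate}
The condition $\pi(1) = 1$ is implicit in Kumjian's classification
statement, since it is what makes the inclusion $A \hookrightarrow \Oc_E$
unital. Simplicity and pure infiniteness hold without it. Indeed, let
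$p \in \Tc_E$ be the image of $1_A$. Then \eqref{scalar} holds with $p$ in
place of $1$, and both lemmas are unchanged. Inverting $c$ in $p\Tc_Ep$ in
the proof of Theorem \ref{spi} gives $z^*dz = p$. The projection $p$ is full
because $T_\xi = T_\xi p$ for all $\xi \in E$. It is infinite because
$e_1, e_2 \in \pi(1)\Hf$, so that $S_1$ and $S_2$ are isometries of
$p\Tc_Ep$ with orthogonal ranges.
\end{rem}

\begin{rem}
Theorem \ref{spi} remains true, with the same proof, if $E$ is replaced by
$E \oplus F$ for an arbitrary Hilbert $A$-bimodule $F$ with unital left
action. One only has to add, in Lemma \ref{compress}, that
$S_n^*T_\eta = 0$ for $\eta \in F$.
\end{rem}

\end{document}
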